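# The distance to singularity of a matrix pencil: a sharp square-root law and a matching complexity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byers, He and Mehrmann asked in 1998 how far a matrix pencil is from the nearest singular one. We show that an $n\times n$ pencil of unit norm whose smallest singular value is at most $\varepsilon$ on the whole Riemann sphere lies within $100n^2\sqrt\varepsilon$ of a singular pencil. The exponent $1/2$ is optimal. The same law holds for rectangular pencils, for every target rank, and for matrix polynomials. It follows that distance at most $\varepsilon$ can be distinguished from distance greater than $100n^2\varepsilon^{1/2}$ in polynomial time. We prove that this task becomes NP-hard when $1/2$ is replaced by any larger exponent, and that computing the distance is strongly NP-hard.

## 1. The problem and the results

The system $E\dot x=Ax$ is ill-posed when the pencil $\lambda E-A$ is *singular*, that is, when its determinant vanishes identically. Since data are inexact, one wants to know whether a given pencil is close to a singular one.

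Mehl, Mehrmann and Wojtylak [1] restricted the possible singular structure of dissipative Hamiltonian pencils $\lambda E-(J-R)Q$. In [2] they used this to find the structure-preserving distance to singularity for $Q=I$, where singularity means that $E,J,R$ have a common kernel. General pencils admit no such reduction. Their distance to singularity is the long-standing problem posed in [3].

### Notation

Write an $m\times n$ complex pencil as $P(\lambda)=P_0+\lambda P_1$, or homogeneously as $P(z)=z_0P_0+z_1P_1$ with $z$ in the unit sphere $\mathbb S\subset\mathbb C^2$. The norm $\|\cdot\|_F$ of a pencil or matrix polynomial is the Frobenius norm of all its coefficients together. For $1\le r<\min(m,n)$ put

$$
\delta_r(P)=\min\{\|\Delta\|_F:\ \operatorname{rank}(P+\Delta)(z)\le r\text{ for all }z\},
\qquad
\mu_r(P)=\max_{z\in\mathbb S}\sigma_{r+1}(P(z)),
$$

where $\Delta$ ranges over complex pencils. For $m=n$ and $r=n-1$ we write $\delta$ and $\mu$. Thus $\delta$ is the distance to singularity, and $\mu$ is the least $\varepsilon$ for which the $\varepsilon$-pseudospectrum is the whole Riemann sphere.

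### Previous work

Characterizations of $\delta$ and various upper and lower bounds appear in [3–6]. The bound $\mu\le\delta$ is classical. In the other direction, the generalized Schur form gives only

$$
\delta\le\sqrt e\,\mu^{1/n}\|P\|_F^{1-1/n}.
$$

To see this, note that each diagonal entry of that form has norm at least $\delta$, and average $\log|\det P|$ over $\mathbb S$.

The available numerical methods, including [7, 8] and the recent method [9] for arbitrary rank and degree, use local optimization. See [9, 10] for current surveys. NP-hardness is known for the entrywise radius of nonsingularity of a matrix [11], which is a different problem. I know of no earlier converse to $\mu\le\delta$ with a dimension-independent exponent, and of no earlier hardness result for $\delta$.

### New results

**Theorem 1 (square-root law).** *Let $P$ be an $m\times n$ pencil, $N=\max(m,n)$ and $1\le r<\min(m,n)$. Then*

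$$
\mu_r(P)\le\delta_r(P)\le100\,N^2(N-r)^{3/4}\sqrt{\mu_r(P)\,\|P\|_F}.
$$

*In particular, $\mu\le\delta\le100n^2\sqrt{\mu\|P\|_F}$ for square pencils. The exponent $1/2$ of $\mu$ cannot be increased, even for $4\times4$ pencils.*

This is an Eckart–Young theorem for pencils. If every value $P(z)$ is near some matrix of rank $r$, then one small perturbation of the coefficients lowers the rank everywhere at once.

For $F(\lambda)=\sum_{i=0}^d\lambda^iF_i$, define $\delta_r(F)$ using perturbations of degree at most $d$, and put

$$
\mu_r(F)=\sup_{\lambda\in\mathbb C}\frac{\sigma_{r+1}(F(\lambda))}{\|(1,\lambda,\dots,\lambda^d)\|}.
$$

**Corollary 2.** *Every $m\times n$ matrix polynomial of degree at most $d$, where $d\ge1$, satisfies*

$$
\mu_r(F)\le\delta_r(F)\le1200\,d^4N^3\sqrt{\mu_r(F)\,\|F\|_F}.
$$

In the next theorem the input is a nonzero rational $n\times n$ pencil $P$ and a rational $\varepsilon\in(0,1)$. We write $\bar\delta=\delta(P)/\|P\|_F$.

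**Theorem 3 (complexity threshold).** *Fix $\vartheta\in(1/2,1]$ and an integer $a\ge1$.*

*(a) The cases $\bar\delta\le\varepsilon$ and $\bar\delta>100n^2\varepsilon^{1/2}$ can be distinguished in deterministic polynomial time.*

*(b) Distinguishing $\bar\delta\le\varepsilon$ from $\bar\delta>2^{n^a}\varepsilon^{\vartheta}$ is NP-hard.*

*(c) Approximating $\delta$ within a factor $n^a$ is NP-hard even for pencils with integer entries bounded by a polynomial in $n$.*

*Parts (b) and (c) also hold if only real perturbations are allowed.*

Thus, unless $\mathrm P=\mathrm{NP}$, no efficiently computable quantity determines the distance with a better exponent than $\mu$ does.

### Method

To prove Theorem 1 we compress $P$ to a random $r\times r$ corner. We show that the Schur complement of that corner has small residues. We then build the perturbation from a subset of the corner's eigenvectors.

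Random compression, and the residuals $\alpha_j,\beta_j$ below, come from the eigenvalue method of Hochstenbach, Mehl and Plestenjak for exactly singular pencils [12]; see also [13]. The subset is chosen by the maximal-volume principle of rank-revealing factorizations [14].

## 2. Small residues give a nearby pencil of low rank

Partition

$$
P=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad S=D-CA^{-1}B,
$$

with $A$ of size $r\times r$. Suppose that $\det A$ has $r$ distinct zeros in $\mathbb{CP}^1$, represented by $\zeta_1,\dots,\zeta_r\in\mathbb S$. Choose a unit vector $\zeta_j^\perp$ orthogonal to $\zeta_j$. Let $v_j,w_j$ be unit vectors with $A(\zeta_j)v_j=0$ and $w_j^*A(\zeta_j)=0$. Put

$$
\alpha_j=\|C(\zeta_j)v_j\|,\quad
\beta_j=\|w_j^*B(\zeta_j)\|,\quad
\gamma_j=w_j^*A(\zeta_j^\perp)v_j,\quad
\rho_j=\frac{\alpha_j\beta_j}{|\gamma_j|}.
$$

Here $\gamma_j\ne0$ because the zero is simple, and $\rho_j$ is the norm of the residue of $S$ at $\zeta_j$. We write $\mathbb E_z$ for the average over $\mathbb S$, and $\Pi_{\mathcal X}$ for the orthogonal projection onto a subspace $\mathcal X$.

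**Lemma 4.** *Suppose $\|P\|_F\le1$, $\eta>0$ and $\theta:=r\eta\le1/4$. If $\rho_j\le\eta^2$ for all $j$ and $\mathbb E_z\|S(z)\|_F\le\theta$, then $\delta_r(P)\le10\theta$.*

**Proof.** *Step 1: partial fractions.* Define linear forms $p_j,\ell_j$ by

$$
z=p_j(z)\zeta_j+\ell_j(z)\zeta_j^\perp.
$$

Write $w_j^*B(\zeta_j)=\beta_jb_j$ with a unit row vector $b_j$, and set

$$
u_j=\frac{\beta_j}{\gamma_j}\binom{v_j}{0},\qquad
y_j=P(\zeta_j^\perp)u_j,\qquad f_j=P(\zeta_j)u_j.
$$

Then $P(z)u_j=\ell_jy_j+p_jf_j$ and $\|f_j\|=\rho_j\le\eta^2$.

The matrix $A^{-1}B$ is a rational function on $\mathbb{CP}^1$, and

$$
A(\zeta_j+s\zeta_j^\perp)^{-1}=\frac{v_jw_j^*}{s\gamma_j}+O(1)\qquad(s\to0).
$$

Subtracting principal parts leaves a constant. Hence

$$
\binom{-A^{-1}B}{I}=X_0-\sum_{j=1}^r\frac{p_j}{\ell_j}u_jb_j,
$$

where $X_0$ is constant and has lower block $I_{n-r}$. Multiplying by $P(z)$ gives

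$$
P(z)X_0=G(z)+\sum_jp_jy_jb_j,\qquad
G(z):=\binom0{S(z)}+\sum_j\frac{p_j^2}{\ell_j}f_jb_j. \tag{1}
$$

The first identity shows that $G$ is linear in $z$. Therefore $G(z)=2\,\mathbb E_{z'}[(z'^*z)G(z')]$. Since $|\ell_j|^2$ is uniform on $[0,1]$, we have $\mathbb E_z(|p_j|^2/|\ell_j|)=4/3$. Consequently

$$
\|G(z)\|_F\le2\theta+\tfrac83r\eta^2\le3\theta\qquad(z\in\mathbb S). \tag{2}
$$

*Step 2: choosing a subset.* Choose $J\subseteq\{1,\dots,r\}$ to maximize

$$
\eta^{-|J|}\operatorname{vol}(y_j:j\in J).
$$

Here vol is the square root of the Gram determinant, and the empty set has volume $1$. The chosen vectors are independent. Let $\mathcal Y$ be their span, and let $\phi_i$, $i\in J$, be the dual basis, extended by zero on $\mathcal Y^\perp$. We claim that

$$
\operatorname{dist}(y_j,\mathcal Y)\le\eta,\qquad
\|\phi_i\|\le\eta^{-1},\qquad
|\phi_i(y_j)|\le1\qquad(i\in J,\ 1\le j\le r). \tag{3}
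$$

The first inequality holds because adding an index cannot increase the objective. Let $\mathcal Y_i$ be the span of the chosen vectors other than $y_i$. Removing $i$ cannot increase the objective, so $\|\phi_i\|^{-1}=\operatorname{dist}(y_i,\mathcal Y_i)\ge\eta$. Exchanging $i$ for $j\notin J$ cannot increase it either, so

$$
|\phi_i(y_j)|\le\|\phi_i\|\operatorname{dist}(y_j,\mathcal Y_i)
\le\|\phi_i\|\operatorname{dist}(y_i,\mathcal Y_i)=1.
$$

*Step 3: bounding coordinates.* Let $\mathcal U$ be the space of vectors

$$
x=X_0a+\sum_{j\in J}c_ju_j,\qquad a\in\mathbb C^{n-r},\ c_j\in\mathbb C.
$$

The lower block of $x$ is $a$, so $\|a\|\le\|x\|$. By (1),

$$
P(z)x=G(z)a+\sum_{j=1}^rp_j\,(b_ja)\,y_j+\sum_{j\in J}c_j(\ell_jy_j+p_jf_j). \tag{4}
$$

Evaluate this at $z=\zeta_i^\perp$, where $\ell_i=1$, and apply $\phi_i$. By (2) and (3),

$$
|c_i|\le\frac{1+3\theta}{\eta}\|x\|+r\|x\|+\theta\max_{j\in J}|c_j|.
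$$

It follows that

$$
|c_i|\le\frac{1+4\theta}{(1-\theta)\eta}\|x\|\le\frac3\eta\|x\|\qquad(i\in J). \tag{5}
$$

In particular, $x$ determines $a$ and the $c_j$. Thus $\dim\mathcal U=n-r+\dim\mathcal Y$.

*Step 4: the perturbation.* Put $\Delta(z)=-(I-\Pi_{\mathcal Y})P(z)\Pi_{\mathcal U}$. Then $(P+\Delta)(z)$ maps $\mathcal U$ into $\mathcal Y$, so its kernel has dimension at least $n-r$.

By (2)–(5), $\Delta(z)$ is a sum of:

- one map of Frobenius norm at most $3\theta$;
- $r$ maps of rank at most one and norm at most $\eta$;
- at most $r$ maps of rank at most one and norm at most $3\eta$.

Hence $\|\Delta(z)\|_F\le7\theta$ on $\mathbb S$, and $\|\Delta\|_F\le7\sqrt2\,\theta<10\theta$. ∎

## 3. Random coordinates make the residues small

Put $\mu=\mu_r(P)$ and $M=r(N-r)$. We use two standard facts.

**Random subspaces.** Let $\mathcal Z\subset\mathbb C^n$ be fixed and let $\mathcal X$ be uniformly random, both of dimension $n-r$. Let $c=\min\{\|\Pi_{\mathcal Z}x\|:x\in\mathcal X,\ \|x\|=1\}$. Then, for $0\le t\le1$,

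$$
\Pr(c\le t)=1-(1-t^2)^{r(n-r)}\le Mt^2,\qquad
\mathbb E\,c^{-1}\le2\sqrt M. \tag{6}
$$

Indeed, with $k=\min(r,n-r)$, the $k$ nontrivial squared cosines of the principal angles have joint density proportional to $\prod_i(1-x_i)^{n-2k}\prod_{i<j}(x_i-x_j)^2$ on $[0,1]^k$ [15]. Rescaling the variables $1-x_i$ gives the probability. Integrating the tail bound gives the expectation. The same bounds hold in $\mathbb C^m$.

**Nets on curves.** Give projective space the Fubini–Study distance, defined by $\cos\operatorname{dist}([u],[v])=|u^*v|$ for unit vectors. For $0<t<1$, an algebraic curve of degree at most $n$ contains a set of at most $4n/t^2$ points such that every point of the curve is within distance $\arcsin t$ of the set.

To prove this, recall that the curve has area at most $\pi n$. Lelong's inequality [16] says that a complex curve through the centre of a Euclidean ball of radius $s$ has area at least $\pi s^2$ in that ball. Apply it in an affine chart centred at a point of the curve, with $s=\tan(\frac12\arcsin t)$. The Fubini–Study area of the curve within distance $\frac12\arcsin t$ of that point is then at least $\pi s^2/(1+s^2)^2=\pi t^2/4$. A maximal $(\arcsin t)$-separated set therefore has the required size.

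**Lemma 5.** *Write $P$ in independent Haar-random orthonormal bases of $\mathbb C^m$ and $\mathbb C^n$. Suppose that $\mu>0$ and that $\det A$ almost surely has $r$ distinct zeros. Each of the following holds with probability at least $3/4$:*

*(i) $\sum_j(\alpha_j^2+\beta_j^2)/|\gamma_j|^2\le8M$;*

*(ii) $\min(\alpha_j,\beta_j)\le32M\sqrt N\,\mu$ for every $j$;*

*(iii) $\mathbb E_z\|S(z)\|_F\le16M\sqrt{N-r}\,\mu$.*

**Proof of (i).** Let $q=\det A$, and let $q'(\zeta_j)$ be its derivative at $\zeta_j$ in the direction $\zeta_j^\perp$. Let $q_{il}$ be the determinant obtained by replacing row $i$ of $A$ with row $l$ of $C$. The adjugate of $A(\zeta_j)$ is a nonzero multiple of $v_jw_j^*$. Cramer's rule and Jacobi's formula give

$$
\sum_j\frac{\alpha_j^2}{|\gamma_j|^2}
=\sum_{i,l}\ \sum_j\left|\frac{q_{il}(\zeta_j)}{q'(\zeta_j)}\right|^2. \tag{7}
$$

Fix $i,l$, and mix the two corresponding rows of $P$ by an independent Haar matrix in $U(2)$. This preserves the distribution of the bases. It rotates the pair $(q,q_{il})$ by the same matrix.

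Condition on the pair before the rotation, and let $g=[q:q_{il}]:\mathbb{CP}^1\to\mathbb{CP}^1$, with common factors cancelled. Common zeros contribute nothing to (7). If $g$ is constant, the inner sum is almost surely zero. Otherwise, after the rotation, the inner sum equals

$$
\sum_{\zeta\in g^{-1}(p)}\frac1{\operatorname{Jac}g(\zeta)},
$$

where $p$ is uniform on $\mathbb{CP}^1$ and the Jacobian refers to spherical area. By the area formula, its expectation is $1$.

Thus (7) has expectation at most $r(m-r)\le M$. The same argument with columns treats the $\beta_j$. Markov's inequality gives (i).

**Proof of (ii).** Regard $P$ as fixed. Let $\mathcal V\subset\mathbb C^n$ and $\mathcal W\subset\mathbb C^m$ be the spans of the first $r$ random basis vectors. Put $t=(32M\sqrt N)^{-1}$ and

$$
L(z)=\mu(\mu^2I+P(z)P(z)^*)^{-1/2},\qquad
R(z)=\mu(\mu^2I+P(z)^*P(z))^{-1/2}.
$$

Suppose $\alpha_j,\beta_j>\mu/t$. Viewing $v_j$ in $\mathcal V$ and $w_j$ in $\mathcal W$, we obtain unit vectors

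$$
y=P(\zeta_j)v_j/\alpha_j\in\mathcal W^\perp,\qquad
x=P(\zeta_j)^*w_j/\beta_j\in\mathcal V^\perp.
$$

Since $\|LP\|_2\le\mu$ and $\|RP^*\|_2\le\mu$, they satisfy

$$
\|L(\zeta_j)y\|<t,\qquad\|R(\zeta_j)x\|<t. \tag{8}
$$

We now transfer (8) to a fixed finite set of points. Let $\Pi(z)$ be the orthogonal projection onto

$$
\{(\mu\,z\otimes v,\ P(z)v):v\in\mathbb C^n\}\subset\mathbb C^{2n}\oplus\mathbb C^m.
$$

The Gram matrix of this parametrization is $\mu^2I+P(z)^*P(z)$. The formula for an orthogonal projection then gives

$$
\|L(z)y\|=\|(I-\Pi(z))(0,y)\|,\qquad
\|R(z)x\|=\max_{z'\in\mathbb S}\|\Pi(z)(z'\otimes x,0)\|. \tag{9}
$$

The Plücker coordinates of this subspace are binary forms of degree $n$ without a common zero. They trace a curve of degree at most $n$. The cosine of the distance between two Plücker points is the product of the cosines of the principal angles. Hence $\|\Pi(z)-\Pi(z')\|_2$ is at most the sine of that distance.

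There is therefore a set $\mathcal N\subset\mathbb S$, independent of the random bases and of size at most $4n/t^2$, such that every $\Pi(z)$ is within $t$ of some $\Pi(z')$ with $z'\in\mathcal N$. By (8) and (9), some $z'\in\mathcal N$ satisfies

$$
\|L(z')y\|<2t,\qquad\|R(z')x\|<2t.
$$

Fix $z'\in\mathcal N$. Let $\mathcal Z$ be the span of the last $n-r$ right singular vectors of $P(z')$. Their singular values are at most $\mu$, so $\|\Pi_{\mathcal Z}x\|\le\sqrt2\|R(z')x\|$. By (6), the probability that $\mathcal V^\perp$ contains a unit vector with $\|R(z')x\|<2t$ is at most $8Mt^2$. The same bound holds for $\mathcal W^\perp$ and $L(z')$, and the two events are independent. So (ii) fails with probability at most

$$
\frac{4n}{t^2}(8Mt^2)^2=256\,nM^2t^2\le\frac14.
$$

**Proof of (iii).** Fix $z$ such that $A(z)$ is almost surely invertible. Almost every $z$ has this property.

Let the columns of $Z$ be the last $n-r$ right singular vectors of $P(z)$, so that $\|P(z)Z\|_F\le\sqrt{N-r}\,\mu$. Let the columns of $Y$ be an orthonormal basis of $(P(z)\mathcal V)^\perp$. Let $Z_2$ and $Y_2$ be their lower square blocks in the random bases.

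We have $Y^*=Y_2^*(-CA^{-1}\ \ I)$, and hence $Y^*PZ=Y_2^*SZ_2$. Therefore

$$
\|S(z)\|_F\le\sqrt{N-r}\,\mu\,\|Y_2^{-1}\|_2\|Z_2^{-1}\|_2.
$$

Apply (6) first to $\mathcal W$, conditionally on $\mathcal V$, and then to $\mathcal V$. The expectation is at most $4M\sqrt{N-r}\,\mu$. Averaging over $z$ and applying Markov's inequality gives (iii). ∎

## 4. Proofs of Theorem 1 and Corollary 2

### The inequalities

If $(P+\Delta)(z)$ has rank at most $r$, then $\sigma_{r+1}(P(z))\le\|\Delta(z)\|_2\le\|\Delta\|_F$. This is the lower bound.

Both sides of the upper bound are continuous and homogeneous in $P$. For each fixed pair of bases, $\det A$ has distinct zeros for almost every $P$. By Fubini's theorem, almost every $P$ satisfies the hypotheses of Lemma 5. We may therefore assume these hypotheses, and also that $\|P\|_F=1$.

Put $\eta=10N(N-r)^{3/4}\sqrt\mu$. It suffices to prove $\delta_r\le10r\eta$. This is immediate if $r\eta>1/4$, since $\delta_r\le1$.

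Otherwise choose bases satisfying all three conclusions of Lemma 5. Random bases do so with probability at least $1/4$. Then

$$
\rho_j=\min(\alpha_j,\beta_j)\,\frac{\max(\alpha_j,\beta_j)}{|\gamma_j|}
\le32M\sqrt N\,\mu\,\sqrt{8M}\le\eta^2,
$$

and $\mathbb E_z\|S\|_F\le\eta^2\le r\eta$. Lemma 4 gives $\delta_r\le10r\eta$.

### Sharpness

For $0<\tau\le1$ let

$$
P(\lambda)=\begin{pmatrix}
0&1&-\lambda&0\\
\lambda&0&1&-\tau\\
\tau&0&0&0\\
0&\tau\lambda&0&0
\end{pmatrix}.
$$

Then $2\le\|P\|_F\le\sqrt7$, and

$$
P(\lambda)(\tau,0,0,\lambda)^T=\tau^2e_3,\qquad
P(\lambda)(0,\tau\lambda,\tau,1)^T=\tau^2\lambda^2e_4.
$$

Using the first identity for $|\lambda|\ge1$ and the second for $|\lambda|\le1$ gives $\mu\le\tau^2$.

Suppose $\|\Delta\|_F\le c\tau$. Divide the last two rows and the last column of $P+\Delta$ by $\tau$. The entries in positions $(3,4)$ and $(4,4)$ become polynomials $d_3,d_4$ of degree at most one. Every other entry is within $c$ of the corresponding entry of the pencil with $\tau=1$.

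Expanding along the last column gives the determinant $g+d_3g_3+d_4g_4$, where coefficientwise

$$
g=\lambda^2+O(c),\qquad g_3=\lambda^3+O(c),\qquad g_4=1+O(c).
$$

For a small absolute constant $c$, the five polynomials $g_4,\lambda g_4,g,g_3,\lambda g_3$ are linearly independent. The determinant is then nonzero, so $\delta\ge c\tau$. Letting $\tau\to0$ completes the proof of Theorem 1. ∎

**Remark.** For almost every $P$, the proof is a randomized construction in exact arithmetic that needs one $r\times r$ generalized eigenvalue problem. Exact maximization over $J$ is unnecessary. Start from $J=\varnothing$, and add, remove or exchange an index whenever this doubles the objective. Since $\|y_j\|\le\sqrt{8M}$, the process stops after at most $r\log_2(\sqrt{8M}/\eta)$ steps. Then (3) holds with an extra factor $2$, and the same proof gives Lemma 4 with $19$ in place of $10$.

### Matrix polynomials

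We use the standard transfer of perturbations from a linearization, as in [17]. Assume $d\ge2$ and $\|F\|_F=1$. Put

$$
T=(F_0\ \cdots\ F_{d-2}\ \ F_{d-1}+\lambda F_d),\qquad
\Lambda=(I\ \ \lambda I\ \cdots\ \lambda^{d-1}I)^T.
$$

Let $L$ map $(x_0,\dots,x_{d-1})$ to $(x_{i+1}-\lambda x_i)_{i=0}^{d-2}$. Then $T\Lambda=F$ and $L\Lambda=0$.

Set $P=\binom TL$ and $r'=r+(d-1)n$. Testing $P$ on vectors $\Lambda x$ gives $\mu_{r'}(P)\le\mu_r(F)$. Also $\|P\|_F^2\le2dN$. Theorem 1 provides $\Delta=\binom{\Delta_T}{\Delta_L}$ such that $P+\Delta$ has nullity at least $n-r$ everywhere and

$$
e:=\|\Delta\|_F\le120\,d^3N^3\sqrt{\mu_r(F)}.
$$

We show that $\delta_r(F)\le10de$. This is trivial if $e>1/(4d)$, so assume $e\le1/(4d)$.

Consider the map $\Gamma\mapsto L\Gamma$, from $dn\times n$ polynomials of degree at most $d-1$ to polynomials of degree at most $d$. If $\Gamma_{i,j}$ is the coefficient of $\lambda^j$ in block $i$, the image has coefficients $\Gamma_{i+1,j}-\Gamma_{i,j-1}$. Partial sums along the diagonals give a right inverse of norm at most $d$.

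We have $\|\Delta\Lambda\|_F\le\sqrt2e$ and $\|\Delta\Gamma\|_F\le\sqrt2e\|\Gamma\|_F$. A Neumann series therefore gives $\Gamma$ with

$$
(L+\Delta_L)(\Lambda+\Gamma)=0,\qquad\|\Gamma\|_F\le3de<1.
$$

Both factors have full rank at $\lambda=0$. Thus the columns of $\Lambda+\Gamma$ form a basis of $\ker(L+\Delta_L)$ for generic $\lambda$. It follows that $\widetilde F=(T+\Delta_T)(\Lambda+\Gamma)$ has rank at most $r$. Its degree is at most $d$, and $\|\widetilde F-F\|_F\le10de$.

The lower bound in Corollary 2 follows from the Cauchy–Schwarz inequality. ∎

## 5. Proof of Theorem 3

### (a) The polynomial-time test

By Theorem 1, it suffices to decide whether $\mu(P)>\varepsilon\|P\|_F$. This holds exactly when

$$
P(\lambda)^*P(\lambda)-\varepsilon^2\|P\|_F^2(1+|\lambda|^2)I
$$

is positive definite for some $\lambda\in\mathbb C$. Sylvester's criterion turns this into $n$ strict polynomial inequalities of degree at most $2n$ in $\operatorname{Re}\lambda$ and $\operatorname{Im}\lambda$. Their coefficients can be computed in polynomial time by interpolation. Feasibility of such a system in a fixed number of real variables is decidable in polynomial time [18]. ∎

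### (b) Hardness above the exponent 1/2

We reduce from the following form of subset sum. Given distinct positive integers $a_1,\dots,a_s$, an integer $T$ and $1\le h<s$, decide whether some $h$ of the $a_i$ sum to $T$. This problem is NP-hard, since exact cover by 3-sets reduces to it by writing the sets as numbers in base $s+1$.

Below, $H$ denotes a bound of the form $2^{\mathrm{poly}(\text{input length})}$. It may increase from line to line, and it never depends on the parameters $e$ and $\tau$. Polynomials carry the Euclidean norm of their coefficients.

*Step 1: a problem about decomposable vectors.* The problem we construct is an instance of degeneracy in the sense of Brockett and Byrnes [19]. Let $q(x)=\prod_i(x-a_i)$, and set

$$
\mathcal F=\operatorname{span}(x^h-Tx^{h-1},1,x,\dots,x^{h-2}),\qquad
\mathcal G=\operatorname{span}(1,x,\dots,x^{s-h}).
$$

Use these bases to identify the external direct sum $\mathcal F\oplus\mathcal G$ with the Hilbert space $\mathbb C^{s+1}$. List $x^h-Tx^{h-1}\in\mathcal F$ and $x^{s-h}\in\mathcal G$ as the first two basis vectors.

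With indeterminates $x,y,u$, define a linear map $\psi$ by

$$
\psi(f)=(f(x),f(y))\quad(f\in\mathcal F),\qquad
\psi(g)=u\,(q(x)g(y),\,q(y)g(x))\quad(g\in\mathcal G).
$$

Define $\Phi$ on $\bigwedge^2\mathbb C^{s+1}$ by $\Phi(v\wedge w)=\det\binom{\psi(v)}{\psi(w)}$. Explicitly,

$$
\begin{aligned}
\Phi(f_1\wedge f_2)&=f_1(x)f_2(y)-f_1(y)f_2(x),\\
\Phi(f\wedge g)&=u\big((fg)(x)\,q(y)-(fg)(y)\,q(x)\big),\\
\Phi(g_1\wedge g_2)&=u^2q(x)q(y)\big(g_1(y)g_2(x)-g_1(x)g_2(y)\big).
\end{aligned}
$$

In a yes-instance, $q=fg$ for monic $f\in\mathcal F$ of degree $h$ and monic $g\in\mathcal G$ of degree $s-h$. Then $\Phi(f\wedge g)=0$.

**Claim.** *In a no-instance, $\|\Phi\omega\|\ge1/H$ for every decomposable unit vector $\omega$.*

Suppose $e=\|\Phi\omega\|$ is smaller than a suitable $1/H$. Write $\omega=(f_1+g_1)\wedge(f_2+g_2)$, using an orthonormal pair that diagonalizes the form $\|\Pi_{\mathcal F}\,\cdot\,\|^2$ on its span. Then $f_1\perp f_2$ and $g_1\perp g_2$. We may arrange $\|f_2\|\le\|f_1\|$, which implies $\|g_1\|\le\|g_2\|$.

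The powers of $u$ separate the three components of $\Phi$. On $\bigwedge^2\mathcal F$ and on $\bigwedge^2\mathcal G$, the map $\Phi$ is an injective integer matrix of polynomial bit size, so its least singular value is at least $1/H$. Hence

$$
\|f_2\|^2\le\|f_1\wedge f_2\|\le He,\qquad
\|g_1\|^2\le\|g_1\wedge g_2\|\le He.
$$

It follows that $\|f_1\|,\|g_2\|\ge1/2$ and $\|\Phi(f_1\wedge g_2)\|\le H\sqrt e$. Let $c$ be the coefficient of $x^s$ in $f_1g_2$. Extracting the coefficient of $uy^s$ gives

$$
\|f_1g_2-cq\|\le H\sqrt e.
$$

The Mahler measure is multiplicative, and in degree at most $s$ it is within a factor $2^s$ of the coefficient norm. So $\|f_1g_2\|\ge1/H$, and therefore $|c|\ge1/H$.

The monic polynomial $f_1g_2/c$ has degree $s$, and its modulus at each $a_i$ is at most $H\sqrt e<(4s)^{-s}$. It therefore has a root within $1/(4s)$ of each $a_i$, and these are all its roots. The $h$ roots of $f_1$ sum to $T$. Thus $h$ of the $a_i$ have a sum within $1/4$ of $T$, and hence equal to $T$. This contradiction proves the claim.

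*Step 2: the pencil.* Substitute

$$
(x,y,u)=(\lambda^3,\lambda^{3b},\lambda^{3b^2}),\qquad b=2s+1.
$$

Distinct monomials occurring in the range of $\Phi$ become distinct powers of $\lambda^3$. Let $\Sigma(\lambda)=\sum_{i=0}^d\lambda^i\Sigma_i$ be the $(s+1)\times2$ matrix whose rows are the images under $\psi$ of the basis vectors.

Define a square pencil $P^\circ$, acting on $\xi_0,\dots,\xi_d\in\mathbb C^2$ and $v\in\mathbb C^{s+1}$, by the block rows

$$
\xi_{i+1}-\lambda\xi_i\quad(0\le i<d),\qquad
v-\sum_i\Sigma_i\xi_i,\qquad Kv,
$$

where $K=(I_2\ \ 0)$. If $K$ is replaced by any matrix with rows $K_1,K_2$, elimination shows that the determinant is

$$
\pm\det(K\Sigma)=\pm\Phi(K_1\wedge K_2). \tag{10}
$$

For $0<\tau\le1$, obtain $P$ from $P^\circ$ by multiplying the last two rows and the last $s-1$ columns by $\tau$. These rows and columns meet in the zero block of $K$, which we call the *free block*. The size $n$ of $P$ is polynomial in $s$, and $1\le\|P\|_F\le H$.

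In a yes-instance, the coordinate rows of the monic factors $f,g$ form a matrix $(I_2\ \ K')$ with $K'$ real and $\|K'\|_F\le H$. By (10), inserting $\tau^2K'$ into the free block makes $P$ singular. Hence $\delta\le H\tau^2$.

*Step 3: no-instances.* Suppose that $P+\Delta$ is singular and $\|\Delta\|_F\le e\tau$, with $e\le1/4$. Undo the scaling. The resulting singular pencil differs from $P^\circ$ by at most $e$ outside the free block.

Let $K(\lambda)$ be its block in the position of $K$, and write

$$
\omega(\lambda)=K_1(\lambda)\wedge K_2(\lambda)=\omega_0+\lambda\omega_1+\lambda^2\omega_2.
$$

For $|\lambda|=1$, the leading $2\times2$ block of $K(\lambda)$ is within $1/2$ of $I_2$. Therefore

$$
\|\omega(\lambda)\|=\sigma_1(K(\lambda))\,\sigma_2(K(\lambda))\ge\tfrac12\|K(\lambda)\|_2\ge\tfrac14.
$$

Let $W=\max_{|\lambda|=1}\|\omega(\lambda)\|$. Expand the vanishing determinant along the last two rows, with $|\lambda|=1$. The complementary minors differ from their unperturbed values by at most $He$. Every $2\times2$ minor of these rows that uses a $\xi$-column is $O(eW)$. Comparison with (10) gives

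$$
\Big|\sum_{i=0}^2\lambda^i(\Phi\omega_i)(\lambda)\Big|\le HeW\qquad(|\lambda|=1).
$$

The exponents in the three summands lie in different classes modulo $3$. By Parseval's identity, $\|\Phi\omega_i\|\le HeW$ for each $i$. Choose $\lambda_*$ attaining $W$. The decomposable unit vector $\omega_*=\omega(\lambda_*)/W$ then satisfies $\|\Phi\omega_*\|\le He$. The claim forces $e\ge1/H$.

*Step 4: the gap.* For one sufficiently large $H$, independent of $\tau$, we have proved

$$
\text{yes}\ \Longrightarrow\ \bar\delta\le H\tau^2,\qquad\qquad
\text{no}\ \Longrightarrow\ \bar\delta\ge\tau/H.
$$

Put $\varepsilon=H\tau^2$, and choose a power of two $\tau$ with $\tau^{2\vartheta-1}<2^{-n^a}H^{-2}$. This takes polynomially many bits and gives $\tau/H>2^{n^a}\varepsilon^\vartheta$.

The perturbation in the yes-case is real, and the no-case excludes complex perturbations. So the result holds over both fields. ∎

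**Remark (dissipative Hamiltonian pencils).** Part (b) remains true for pencils $\lambda E-(J-R)Q$ of the class in [1], even with $E^TQ>0$ and $R>0$, when perturbations are unstructured.

If the pencil $P$ above is singular, the instance is a yes-instance. Otherwise choose $\lambda_0\in\{0,\dots,n\}$ with $E=P(\lambda_0)$ invertible. Put $A=-P_1-cE$, where the integer $c$ exceeds the spectral radius of $P_1E^{-1}$. That radius does not depend on $\tau$, so we can take $c\le H$. This linear change of $z$ alters $\bar\delta$ by at most a factor $H$, and $AE^{-1}$ is Hurwitz. Let $X>0$ solve

$$
(AE^{-1})^TX+XAE^{-1}=-I.
$$

Then $Q=XE$ and $J-R=AE^{-1}X^{-1}$ give the required rational representation.

### (c) Hardness with small integer entries

Take a 3-SAT formula with three literals per clause, and number its literal occurrences $1,\dots,s$. Let $F$ have a row $e_i^T+e_j^T$ for each pair of complementary occurrences. Let the rows of $G$ be the indicator vectors of the clauses. Let $b_0$ indicate the positive occurrences, and let $c_0$ indicate the first occurrence in each clause. Then $Fb_0=\mathbf1$ and $Gc_0=\mathbf1$.

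For an integer $\kappa\ge100s$, put

$$
U=I+\kappa^4F^TF,\qquad V=I+\kappa^4G^TG,\qquad
A_0(\lambda)=\kappa^4\big(\kappa^4\lambda I-\operatorname{diag}(1,\dots,s)\big),
$$

$$
P=\begin{pmatrix}U&0\\0&1\end{pmatrix}
\begin{pmatrix}A_0&b_0\\c_0^T&0\end{pmatrix}
\begin{pmatrix}V&0\\0&1\end{pmatrix}.
$$

*If the formula is satisfiable, then $\delta\le\sqrt{2s}$.* Fix a satisfying assignment. Let $b$ indicate the false occurrences, and let $c$ select one true occurrence in each clause. Since $b_jc_j=0$ for all $j$, replacing $b_0,c_0$ by $b,c$ makes the middle factor singular. Also $U(b-b_0)=b-b_0$ and $V(c-c_0)=c-c_0$. The change in $P$ is therefore real and has norm at most $\sqrt{2s}$.

*If $\delta\le\kappa$, then the formula is satisfiable.* Let $P+\Delta$ be singular with $\|\Delta\|_F\le\kappa$. Removing the outer factors gives a singular pencil

$$
\begin{pmatrix}A(\lambda)&b(\lambda)\\c(\lambda)^T&d(\lambda)\end{pmatrix}.
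$$

It is within $\kappa$ of the middle factor, because $\|U^{-1}\|_2,\|V^{-1}\|_2\le1$. Since $\|FU^{-1}\|_2$ and $\|GV^{-1}\|_2$ are at most $1/(2\kappa^2)$,

$$
\|Fb(0)-\mathbf1\|<\tfrac14,\qquad\|Gc(0)-\mathbf1\|<\tfrac14. \tag{11}
$$

For $|\lambda|\le1$ we have $\|A(\lambda)-A_0(\lambda)\|_2\le2\kappa$ and $\|b(\lambda)\|,\|c(\lambda)\|\le3\kappa$. On the circle $|\kappa^4\lambda-j|=1/2$, the least singular value of $A_0$ is $\kappa^4/2>2\kappa$. By homotopy and the argument principle, $\det A$ has exactly one zero $\lambda_j$ inside this circle, and that zero is simple.

Let $v,w$ be unit right and left null vectors of $A(\lambda_j)$. Their components outside coordinate $j$ have norm at most $4\kappa^{-3}$. Evaluating $d\det A-c^T(\operatorname{adj}A)b\equiv0$ at $\lambda_j$ gives

$$
\big(c(\lambda_j)^Tv\big)\big(w^*b(\lambda_j)\big)=0.
$$

Hence $\min(|b_j(\lambda_j)|,|c_j(\lambda_j)|)\le24\kappa^{-2}$. Since $|\lambda_j|\le(s+1)\kappa^{-4}$, it follows that

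$$
\min(|b_j(0)|,|c_j(0)|)<\tfrac14\qquad(1\le j\le s). \tag{12}
$$

By (11), each clause has an occurrence with $|c_j(0)|>1/4$. Select one in each clause. By (12), every selected occurrence has $|b_j(0)|<1/4$. By (11), no two selected occurrences are complementary. Making them all true satisfies the formula.

Finally, take $n=s+1$ and $\kappa=100n^{2a+1}$. The entries of $P$ are polynomially bounded, and the ratio $\kappa/\sqrt{2s}$ exceeds $n^{2a}$. ∎

## 6. What remains open

The exponent $1/2$ is sharp both as an inequality and as a complexity threshold. The polynomial factors in Theorem 1 and Corollary 2 have not been optimized. The upper bounds use complex perturbations, and I have not proved the square-root law for real or structure-preserving perturbations.
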